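\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{Claim}{Claim}
\numberwithin{equation}{section}

\newcommand\PP{{\mathbb P}}
\newcommand\oo{{\mathcal O}}
\newcommand\I{{\mathcal I}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\coker}{coker}

\title{Calabi--Yau threefolds on quadrics in $\mathbb P^6$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of G.~Kapustka and M.~Kapustka that if a
nondegenerate Calabi--Yau threefold in $\PP^6$ lies on a quadric, then its degree is
$12$, $13$ or $14$ and the quadric has corank at most $2$. From a single free resolution
we then recover their classification of the Calabi--Yau threefolds in $\PP^6$ which lie
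on a quadric, have degree at most $14$, or are quasi-Buchsbaum. The argument also covers
all Calabi--Yau threefolds of degree $15$ in $\PP^6$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Calabi--Yau threefold} is a smooth connected complex projective threefold $X$
with $K_X=0$ and $H^1(\oo_X)=0$. Those which embed in $\PP^5$ are complete intersections
of type $(1,5)$, $(2,4)$ or $(3,3)$ (see \cite[Rem.~11]{BC}). The next case is that of
\emph{nondegenerate} threefolds in $\PP^6$, i.e.\ those lying on no hyperplane, and here
the classification is open. Tonoli \cite{T} gave examples in the degrees
$12\leq d\leq 17$, and Kanazawa \cite{Ka} recently obtained the bound $d\leq 34$.

The natural language for the problem is that of Pfaffians. Let $E$ be a vector bundle of
rank $2u+1$ on $\PP^6$ and let $\sigma\in H^0((\bigwedge^2E)(1))$. We write $\Pf(\sigma)$
for the scheme defined by the $2u\times 2u$ Pfaffians of the associated skew-symmetric
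map $E^*(-1)\to E$. By a theorem of Walter \cite{W}, every Calabi--Yau threefold in
$\PP^6$ has this form, so one would like to list the bundles that occur. A basic
invariant is the Hartshorne--Rao module $M=\bigoplus_k H^1(\I_X(k))$. A Calabi--Yau
threefold is \emph{quasi-Buchsbaum} if all linear forms annihilate $M$; the other
intermediate cohomology modules of $\I_X$ are zero.

Our aim is to give simpler proofs of the main results of G.~Kapustka and M.~Kapustka
\cite{KK}. The first is \cite[Thm.~1.2]{KK}.

\begin{thm}\label{main}
Let $X\subset\PP^6$ be a nondegenerate Calabi--Yau threefold of degree $d$ lying on a
quadric $Q$ of corank $r$. Then $r\leq 2$ and $12\leq d\leq 14$.
\end{thm}

The second is their classification \cite[Thm.~3.2, Sections 5 and 6]{KK}. We state it
without the three degenerate complete intersections recalled above.

\begin{thm}\label{class}
A nondegenerate Calabi--Yau threefold $X\subset\PP^6$ of degree $d$ is quasi-Buchsbaum
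if and only if $d\leq 15$. In that case, and in particular whenever $X$ lies on a
quadric, $X=\Pf(\sigma)$ for some $\sigma\in H^0((\bigwedge^2E)(1))$, with $d$ and $E$ as
in one of the following rows.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|l}
d & h^0(\I_X(2)) & M & \qquad E\\ \hline
12 & 2 & 0 & 2\oo_{\PP^6}(1)\oplus\oo_{\PP^6}\\
13 & 1 & 0 & \oo_{\PP^6}(1)\oplus 4\oo_{\PP^6}\\
14 & 0 & 0 & 7\oo_{\PP^6}\\
14 & 1 & \mathbb C(-2) & \Omega^1_{\PP^6}(1)\oplus\oo_{\PP^6}(1)\\
15 & 0 & \mathbb C(-2) & \Omega^1_{\PP^6}(1)\oplus 3\oo_{\PP^6}
\end{array}
\]
\end{thm}

All five types are known to occur (see \cite{T} and \cite[Prop.~5.3]{KK}). In \cite{KK},
threefolds of degree $15$ are classified only under the quasi-Buchsbaum hypothesis. To
our knowledge, it is new that this hypothesis holds automatically.

In Section \ref{sec prel}, we view the differential of $Q$ as a section of the twisted
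conormal bundle of $X$ and compute the top Chern class of this bundle. In codimension $2$
this device goes back to Ellingsrud and Peskine \cite[Lemme~1]{EP}; see also
\cite[Lemma~2.2]{EF}. The same bundle is used in \cite{Ka} for threefolds cut out by
quadrics in $\PP^7$ and $\PP^8$.

Theorem \ref{main} is proved in Section \ref{sec quadrics}. For $r\leq 2$, the bound on
$d$ just says that this Chern number is nonnegative. This replaces the separate double
point computations of \cite{KK} on a smooth quadric and on a blown-up cone. For
$r\geq 3$, we keep two ideas from \cite[Lemmas 4.5 and 4.7]{KK}: studying tangent spaces
at the base points of the pencils cut out by the rulings of $Q$, and applying adjunction
to a surface lying in the vertex. The hardest case in \cite{KK} is that of quadrics of
rank $4$. It uses the classification of K3 and abelian surfaces in $\PP^4$, the Serre
construction on a resolution of $Q$, and Chern classes of direct images. We replace all
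of this by the adjunction formula for one plane curve.

In Section \ref{sec class}, we deduce Theorem \ref{class}. The quadrics through $X$ turn
out to have no linear syzygies, and duality then determines the shape of the resolution
of $\bigoplus_k H^0(\oo_X(k))$. This takes the place of the block matrix analysis in
\cite[Section 3]{KK} and of the study of rank $2$ bundles on quadrics and cubics in
\cite[Sections 5 and 6]{KK}. The use of self-dual resolutions, and the possibility of
making them symmetric or skew-symmetric, are classical; see \cite{BE,Ca,W}. The only
classification result that we use is a theorem of Fujita which gives linear normality. It
is needed only for threefolds lying on no quadric, so it plays no part in Theorem
\ref{main}.

\section{Preliminaries}\label{sec prel}

Throughout, $X\subset\PP^6$ is a nondegenerate Calabi--Yau threefold with hyperplane
class $H$, degree $d=H^3$ and normal bundle $N$. We put $n=h^0(\oo_X(1))\geq 7$. By
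Kodaira vanishing, Serre duality and $H^1(\oo_X)=0$, we have
$H^1(\oo_X(k))=H^2(\oo_X(k))=0$ for all $k$. For $k\geq1$, the Riemann--Roch theorem
gives $h^0(\oo_X(k))=\frac16dk^3+\frac1{12}k\,c_2(X)\cdot H$. Hence
\begin{equation}\label{RR}
c_2(X)\cdot H=12n-2d,\qquad h^0(\oo_X(2))=d+2n,\qquad h^0(\oo_X(3))=4d+3n.
\end{equation}

Recall that $N^*(1)$ is a rank $3$ subbundle of $H^0(\oo_{\PP^6}(1))\otimes\oo_X$. Its
fiber at $p$ consists of the linear forms whose restrictions to $X$ vanish to order at
least $2$ at $p$. Since $K_X=0$, we have $\det N=\oo_X(7)$, so
\begin{equation}\label{det}
\det (N^*(1))=\oo_X(-4),\qquad \det (N^*(2))=\oo_X(-1).
\end{equation}
A quadric $Q\supset X$ defines a section $dQ$ of $N^*(2)\subset 7\oo_X(1)$, whose
components are the partial derivatives of its equation. Thus \emph{the zero scheme of
$dQ$ is $X\cap V$}, where $V\simeq\PP^{r-1}$ is the vertex of $Q$ and $r$ is its corank.

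\begin{lemm}\label{chern}
We have $c_3(N^*(2))=1-(d-13)^2-24(n-7)$.
\end{lemm}

\begin{proof}
From $c(N)c(T_X)=(1+H)^7$ and \eqref{RR}, we get $c_1(N)=7H$ and
$c_2(N)\cdot H=21d-c_2(X)\cdot H=23d-12n$. The self-intersection formula gives
$c_3(N)=d^2$. Therefore
\[
c_3(N^*(2))=8H^3-4c_1(N)\cdot H^2+2c_2(N)\cdot H-c_3(N)=-d^2+26d-24n.\qedhere
\]
\end{proof}

\section{Calabi--Yau threefolds contained in a quadric}\label{sec quadrics}

Let $Q\supset X$ be a quadric of corank $r$ with vertex $V$. Theorem \ref{main} is the
combination of the next two propositions.

\begin{prop}\label{low}
If $r\leq 2$, then $12\leq d\leq 14$ and $n=7$.
\end{prop}

\begin{proof}
By Lemma \ref{chern}, it suffices to show that $c_3(N^*(2))\geq 0$. If the zero scheme
$X\cap V$ of $dQ$ is finite or empty, then this number is its length. Otherwise the zero
scheme is the line $V$ itself, and $\deg N_{V|X}=-2$ by adjunction. The excess
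intersection formula \cite[Thm.~6.3 and Prop.~14.1]{Ful} and \eqref{det} then give
\[
c_3(N^*(2))=\deg N^*(2)|_V-\deg N_{V|X}=-1+2=1.\qedhere
\]
\end{proof}

\begin{prop}\label{high}
The threefold $X$ lies on no quadric of corank $r\geq 3$.
\end{prop}

\begin{proof}
Suppose that it does. As $X$ is nondegenerate, $Q$ is irreducible, so $r=3$ or $r=4$. We
can write the equation of $Q$ as $x_{00}x_{11}-x_{01}x_{10}$, where the $x_{ij}$ are
linear forms defining $V$. For $r=3$ they are independent and $V$ is a plane. For $r=4$
their only relation is $x_{01}=x_{10}$, and $V\simeq\PP^3$.

On $X$, write the following nonconstant rational functions in lowest terms:
\[
\frac{x_{00}}{x_{10}}=\frac{x_{01}}{x_{11}}=\frac{a_0}{a_1},\qquad
\frac{x_{00}}{x_{01}}=\frac{x_{10}}{x_{11}}=\frac{b_0}{b_1}.
\]
This means that $a_0,a_1$ are sections of a line bundle $\oo_X(A)$ whose divisors have no
common component, and similarly for $b_0,b_1$ and $\oo_X(B)$. If $r=4$, we take $A=B$ and
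$a_i=b_i$. The rational section $s=x_{ij}/(a_ib_j)$ does not depend on $i,j$. It has no
poles, because on each prime divisor some $a_ib_j$ is not identically zero. If $D$ is its
divisor, then
\[
x_{ij}|_X=s\,a_ib_j,\qquad H=A+B+D.
\]
The base schemes $C_A=\{a_0=a_1=0\}$ and $C_B=\{b_0=b_1=0\}$ are empty or of pure
dimension $1$. The displayed factorization shows that $D$, $C_A$ and $C_B$ are subschemes
of $V$. Being local complete intersections, they have no embedded components.

\begin{Claim}
If $r=3$, at most one of $D$, $C_A$, $C_B$ is nonempty. If $r=4$, then
$C_A=C_B=\emptyset$.
\end{Claim}

Indeed, at a point lying on two of these three schemes, all the $x_{ij}|_X$ vanish to
order at least $2$. So they belong to the $3$-dimensional fiber of $N^*(1)$. For $r=3$
this is impossible, whereas any two closed subsets of positive dimension in the plane $V$
meet. For $r=4$ it shows that $x_{00},x_{01},x_{11}$ trivialize $N^*(1)$ on every
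irreducible curve in $C_A=C_B$. By \eqref{det}, there is no such curve. This proves the
claim.

By symmetry, we may now assume that $C_A=\emptyset$. Then $A^2=0$, and a general fiber of
$(a_0:a_1)\colon X\to\PP^1$ is a smooth surface with trivial canonical bundle. A general
hyperplane section of any of its components is a curve with very ample canonical bundle
$\oo(1)$, so it has genus $g\geq3$ and degree $2g-2$. Consequently
\begin{equation}\label{four}
\delta:=A\cdot H^2\geq 4.
\end{equation}
We shall contradict this by comparing adjunction in $X$ with adjunction in $V$.

Suppose first that $D=0$. Then $C_B\neq\emptyset$, since otherwise $A^2=B^2=0$ and
$d=(A+B)^3=0$. Hence $r=3$, and $C_B$ is a plane curve of degree
$e=H\cdot(H-A)^2=d-2\delta$. Its dualizing sheaf is both $\oo_{C_B}(e-3)$ and
$\oo_{C_B}(2B)$. Taking degrees, we find
\[
e(e-3)=2(H-A)^3=2d-6\delta=2e-2\delta.
\]
Thus $2\delta=e(5-e)\leq 6$, contrary to \eqref{four}.

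Suppose now that $D\neq0$. By the claim, $A^2=B^2=0$. We also have $A\cdot B\cdot D=0$:
for $r=4$ because $A=B$, and for $r=3$ because $D=V$ is a plane, on which the morphism
$(a_0:a_1)$ must be constant. In both cases $D$ is a surface of some degree $e\geq1$ in a
$\PP^3$. Its dualizing sheaf is both $\oo_D(e-4)$ and $\oo_D(D)$, so
\[
(A+B)|_D=(5-e)H|_D.
\]
The left side has square zero, whence $e=5$. Therefore $r=4$ and $2A|_D=0$. This gives
$\delta=A\cdot H\cdot(2A+D)=0$, again contrary to \eqref{four}.
\end{proof}

\begin{rem}
The smoothness of $X$ is essential here: nodal Calabi--Yau threefolds of degrees $11$ and
$15$ on quadrics of rank $4$ are described in \cite[Props.~4.9 and 4.10]{KK}.
\end{rem}

\section{Classification of quasi-Buchsbaum threefolds and of threefolds of low degree}
\label{sec class}

In this section we prove Theorem \ref{class}. First note that $X$ is linearly normal,
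i.e.\ $n=7$. If $X$ lies on a quadric, this was shown in Section \ref{sec quadrics}.
Otherwise we quote, as in \cite{KK}, Fujita's theorem \cite[Thm.~2.1]{F}: a smooth
nondegenerate threefold in $\PP^6$ which is not linearly normal is a rational threefold
of degree $6$, $7$ or $8$.

\begin{lemm}\label{two}
The number $q=h^0(\I_X(2))$ is at most $2$.
\end{lemm}

\begin{proof}
Suppose that $X$ lies on three independent quadrics $Q_1,Q_2,Q_3$. By \eqref{det},
$dQ_1\wedge dQ_2\wedge dQ_3$ is a section of $\oo_X(-1)$, hence zero. So the variety of
pairs $(p,Q)$, with $p\in X$ in the vertex of a member $Q$ of the net, has a component
which surjects onto $X$. The nonempty fibers of this component over the net $\PP^2$ have
positive dimension, so they are lines by Proposition \ref{high}. Thus $X$ is covered by
lines, which is impossible since $K_X=0$.
\end{proof}

Let $S=\mathbb C[x_0,\dots,x_6]$ and $R=\bigoplus_kH^0(\oo_X(k))$, so that
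$M=\coker(S\to R)$. Since $\oo_X$ has no intermediate cohomology in any twist, $R$ is a
Cohen--Macaulay $S$-module of dimension $4$. It therefore has a minimal graded free
resolution
\[
F\colon\quad 0\to F_3\xrightarrow{\partial_3}F_2\xrightarrow{\partial_2}F_1
\xrightarrow{\partial_1}F_0 .
\]
Write $(-)^\vee=\operatorname{Hom}_S(-,S(-7))$. Local duality and $K_X=0$ give
$\operatorname{Ext}^3_S(R,S(-7))\simeq R$. Hence the complex $F^\vee$, with terms
$(F^\vee)_i=(F_{3-i})^\vee$ and transposed differentials, is also a minimal resolution of
$R$. In particular $F\simeq F^\vee$.

\begin{prop}\label{betti}
Put $m=d-14+q$ and $b=3d-35$. Then $m,b\geq0$ and
\[
F_0=S\oplus mS(-2),\qquad F_1=qS(-2)\oplus bS(-3).
\]
Moreover, $M$ is the cokernel of the block $\psi\colon bS(-3)\to mS(-2)$ of $\partial_1$.
\end{prop}

\begin{proof}
By linear normality, the generators of $F_0$ other than $1\in R$ have degree at least
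$2$. By minimality, the generators of $F_1$ of degree at most $2$ therefore correspond to
a basis of the quadrics through $X$. There are at most two of these, and they are
irreducible, so they have no linear syzygy. Hence $F_2$ is generated in degrees $\geq4$,
and $F_3$ in degrees $\geq5$. Dually, $F_1\simeq F_2^\vee$ is generated in degrees
$\leq3$, and $F_0\simeq F_3^\vee$ in degrees $\leq 2$. So $F_0$ and $F_1$ have the stated
form for some $m,b\geq0$. Their values follow from \eqref{RR} by counting dimensions in
degrees $2$ and $3$:
\[
d+14=28+m-q,\qquad 4d+21=84+7m-7q-b.
\]
The last assertion holds because $\partial_1$ maps $qS(-2)$ into the summand $S$.
\end{proof}

Since $M$ has finite length, $\psi$ induces a surjection of sheaves
$\widetilde\psi\colon b\oo_{\PP^6}\to m\oo_{\PP^6}(1)$. Thus
\[
E=q\oo_{\PP^6}(1)\oplus\ker\widetilde\psi
\]
is a vector bundle of rank $q+b-m=2u+1$, where $u=d-11$.

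\begin{lemm}\label{pf}
We have $X=\Pf(\sigma)$ for some $\sigma\in H^0((\bigwedge^2E)(1))$.
\end{lemm}

This is a form of the structure theorems of \cite{BE} and \cite{W}. We need it for this
particular bundle, so we include a proof at the end of the section.

\begin{proof}[Proof of Theorem \ref{class}]
If $m>0$, the surjectivity of $\widetilde\psi$ means that its $b$ columns, viewed as
bilinear forms, have no common zero on $\PP^6\times\PP^{m-1}$. This variety has dimension
$m+5$, so
\begin{equation}\label{ineq}
m=0\quad\text{or}\quad b\geq m+6.
\end{equation}
If $m=0$, then $M=0$ and $\ker\widetilde\psi=b\oo_{\PP^6}$. If $m=1$, the entries of
$\psi$ span all linear forms. Then $M=\mathbb C(-2)$, and the Euler sequence gives
$\ker\widetilde\psi=\Omega^1_{\PP^6}(1)\oplus(b-7)\oo_{\PP^6}$. In both cases $X$ is
quasi-Buchsbaum.

Now $b\geq 0$ gives $d\geq12$, and Theorem \ref{main} gives $q=0$ for $d\geq15$. This
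leaves the following cases.
\begin{itemize}
\item If $d=12$ or $13$, then $b=1$ or $4$. By \eqref{ineq} we have $m=0$, so $q=2$ or
$1$ respectively.
\item If $d=14$, then $b=7$, and $q=m\leq1$ by \eqref{ineq}.
\item If $d=15$, then $b=10$ and $m=1$.
\item If $d\geq16$, then $\dim M_3\geq 7m-b=4d-63>0$. As $M$ is generated in degree $2$,
the threefold $X$ is not quasi-Buchsbaum.
\end{itemize}
By Lemma \ref{pf}, the first three cases give the five rows of the table.
\end{proof}

\begin{proof}[Proof of Lemma \ref{pf}]
Choose a graded isomorphism of complexes $\alpha\colon F\to F^\vee$. Its transpose
$\alpha^\vee$, with components $(\alpha_{3-i})^\vee$, is another one.

\begin{Claim}
The maps $\alpha$ and $-\alpha^\vee$ agree on $H_0(F)=R$.
\end{Claim}

Since $R$ is a domain, we may check this after localizing at the prime ideal
$\mathfrak p\subset S$ of $X$. Then $R_{\mathfrak p}$ is the residue field of the
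$3$-dimensional regular local ring $S_{\mathfrak p}$. So there is a homotopy equivalence
$\iota\colon K\to F_{\mathfrak p}$, where $K$ is the Koszul complex on a regular system
of parameters $y=(y_1,y_2,y_3)$. In suitable bases, the differentials of $K$ are $y$, a
skew-symmetric matrix, and $y^t$. Hence $\beta=(1,1,-1,-1)$ is an isomorphism
$K\to K^\vee$, and $\beta^\vee=-\beta$. A map between free resolutions is determined up
to homotopy by its action on $H_0$. So $\iota^\vee\alpha\iota$ is homotopic to $c\beta$
for some $c\in S_{\mathfrak p}$. Transposing, we see that $\iota^\vee\alpha^\vee\iota$ is
homotopic to $-c\beta$, and the claim follows.

By the claim and minimality, $\gamma=\frac12(\alpha-\alpha^\vee)$ is an isomorphism
$F\to F^\vee$, and $\gamma^\vee=-\gamma$. Use $\gamma$ to identify $F_2$ with $F_1^\vee$
and $F_3$ with $F_0^\vee$. Then $\partial_3$ becomes $\partial_1^\vee$, and $\partial_2$
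becomes skew-symmetric, because
\[
(\partial_2\gamma_2^{-1})^\vee=-\gamma_1^{-1}\partial_2^\vee=-\partial_2\gamma_2^{-1}.
\]

Now pass to sheaves. The component $\widetilde F_1\to m\oo_{\PP^6}(-2)$ of $\partial_1$
is surjective with kernel $E(-3)$. We may therefore replace
$\widetilde F_1\to\widetilde F_0$ by its restriction $E(-3)\to\oo_{\PP^6}$ without
changing the homology. Dually, we may replace $\widetilde F_3\to\widetilde F_2$ by its
quotient $\oo_{\PP^6}(-7)\to E^*(-4)$. This yields an exact sequence
\[
0\to\oo_{\PP^6}(-7)\to E^*(-4)\xrightarrow{\ \sigma\ }E(-3)\to\I_X\to0
\]
with $\sigma$ skew-symmetric.

The vector of $2u\times2u$ Pfaffians of $\sigma$ is the map
$\sigma^{\wedge u}\wedge(-)\colon E\to(\det E)(u)$, up to a constant. It annihilates the
image of $\sigma$, so it factors through a map $\I_X(3)\to(\det E)(u)$. As $X$ has
codimension at least $2$, the latter map is multiplication by a homogeneous polynomial.
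This polynomial has no zero outside $X$, since $\sigma$ has rank $2u$ there. It is
therefore a nonzero constant, and the Pfaffians generate $\I_X$.
\end{proof}

\begin{rem}
Proposition \ref{betti} and Lemma \ref{pf} hold in every degree. In particular, $M$ is
always generated in degree $2$ and has a linear presentation. This was taken as a working
assumption in \cite[Section 2]{KK2}.
\end{rem}

\end{document}
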